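\documentclass[prd,aps,onecolumn,notitlepage]{revtex4-1}
\usepackage{amsmath,amssymb,bm}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\yb}{\bar y}
\newcommand{\zb}{\bar z}

\begin{document}

\title{Transverse Energy-Energy Correlators in the Color-Glass Condensate:\\
All Angles, Power Corrections, and Exact Inversion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We extend the small-$x$ description of the lepton-hadron transverse energy-energy correlator (TEEC) in deep inelastic scattering beyond the back-to-back limit. Weighting hadrons by their light-cone momentum fractions, we obtain a leading-order Color-Glass Condensate formula valid at every azimuthal angle and to all orders in $Q_s/Q$. The first power correction to the peak of the TEEC asymmetry is linear in $Q_s/Q$, and we determine its coefficient. We also reduce the small-$x$ quark distribution in the back-to-back factorization theorem to a single integral with an elementary positive kernel. This gives an explicit inversion formula for the dipole amplitude, with a two-sided stability bound. It also proves that the TEEC peak is suppressed in nuclei for every Glauber-type initial condition, after any amount of running-coupling Balitsky-Kovchegov evolution.
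\end{abstract}

\maketitle

\section{Introduction}

Energy correlators~\cite{Basham} describe a hadronic final state through its energy flow, which makes them largely insensitive to fragmentation. Their transverse version, the TEEC~\cite{Ali}, was adapted to deep inelastic scattering (DIS) in Ref.~\cite{LiVitevZhu} as the lab-frame azimuthal correlation between the scattered lepton and the hadrons. Near the back-to-back configuration it obeys transverse-momentum-dependent (TMD) factorization. The same is true of the Breit-frame correlator of Ref.~\cite{LiMakrisVitev}, which weights each hadron by its light-cone momentum fraction. Ref.~\cite{KangLee} combined that weight with the lab-frame acoplanarity of Ref.~\cite{Gao}, at leading power.

These observables are natural tools in the search for gluon saturation at the Electron-Ion Collider (EIC)~\cite{YR}. In the Color-Glass Condensate (CGC)~\cite{Gelis}, the target is described by a dipole amplitude that saturates at sizes $r\sim1/Q_s$ and evolves with the Balitsky-Kovchegov (BK) equation~\cite{Balitsky,Kovchegov}. Kang, Penttala, Zhao and Zhou~\cite{KPZZ} combined the TEEC factorization theorem with the small-$x$ quark distribution of Refs.~\cite{Mueller99,MXY,Tong}. For two dipole models they found numerically a strong model dependence and a $15\%$--$20\%$ suppression in gold. Their formula holds at leading power in the back-to-back limit.

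Later work treated the Sivers asymmetry~\cite{Sivers}, photon-hadron production~\cite{photon}, and heavy-quark pairs in $pA$ collisions, the last at all angles~\cite{heavy}. In DIS, the one-point energy correlator is known at all Breit-frame polar angles, at leading order (LO)~\cite{OPEC} and at next-to-leading order~\cite{Pan}. Both calculations average over the azimuth around the photon. They therefore do not determine the lab-frame TEEC, which also depends on the interference between photon polarizations. The reconstruction of the dipole amplitude from data has been studied for inclusive DIS, numerically in Ref.~\cite{HKS} and through a uniqueness theorem for a simplified model in Ref.~\cite{unique}.

In this paper we improve on Ref.~\cite{KPZZ} in three ways. First, we obtain the TEEC at all angles and all orders in $Q_s/Q$, and extract the first power correction. Second, we prove that the leading-power TEEC determines the dipole amplitude, with an explicit inverse and a stability estimate. Third, we prove nuclear suppression at the peak without choosing a model for the proton. The first result uses the light-cone weight. The other two concern the factorization formula of Ref.~\cite{KPZZ} itself. To our knowledge, none of the three has been obtained before.

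Section~\ref{sec:th} states the all-angle formula, derives its ingredients, and inverts the quark distribution. Section~\ref{sec:pheno} applies the results to power corrections and nuclear modification at the EIC. We conclude in Sec.~\ref{sec:con}.

\section{Theoretical formalism}
\label{sec:th}

We consider $e(\ell)+p/A(P_A)\to e(\ell')+h(P_h)+X$, with the target moving along $+z$ and the lepton along $-z$. Masses are neglected, and $x,y,Q^2$ are the usual DIS variables. We write $\yb=1-y$ and $\zb=1-z$. The photon has transverse momentum $\bm q_T=-\bm p_T^e$, of magnitude
\begin{equation}
p\equiv p_T^e=\sqrt{\yb}\,Q .
\end{equation}
Let $\delta\in(-\pi,\pi]$ be the azimuth of a hadron measured from $\bm q_T$. The usual TEEC variable is $\tau=\sin^2(\delta/2)$, and the back-to-back limit is $\tau\to0$. Each hadron is given the weight~\cite{LiMakrisVitev,KangLee}
\begin{equation}
z_h=\frac{P_A\cdot P_h}{P_A\cdot q}
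=\frac{E_{T,h}\,e^{-\eta_h}}{\sum_iE_{T,i}\,e^{-\eta_i}} .
\label{weight}
\end{equation}
At leading power in the back-to-back limit the energetic hadrons share one rapidity $\eta$, so $z_h$ equals the weight $E_{T,h}/\sum_iE_{T,i}$ of Refs.~\cite{LiVitevZhu,KPZZ}. Away from this limit the latter receives contributions from the target fragments, which Eq.~\eqref{weight} suppresses.

We write the weighted cross section as
\begin{equation}
\frac{\dd\Sigma}{\dd\delta\,\dd y_e\,\dd^2\bm p_T^e}=\sigma_0\sum_qe_q^2\;T(\delta),
\qquad
\sigma_0=\frac{2\alpha_{\rm em}^2}{sQ^2}\,\frac{1+\yb^2}{y^2},
\end{equation}
where $y_e$ is the lepton rapidity and the sum includes antiquarks. The function $T$ is even. Each sign of $\delta$ contributes $T/\sqrt{\tau(1-\tau)}$ to the distribution in $\tau$, and the normalization of Ref.~\cite{KPZZ} corresponds to one sign.

The target is homogeneous and isotropic, with area $S_\perp$ and real dipole amplitude $N(r)=1-\mathcal S_x(r)$. We assume that $N(0)=0$, that $\int\dd r\,|N'|<\infty$, and that $N'$ is continuous and vanishes at least like a positive power of $r$ as $r\to0$. Angle brackets denote the average over the momentum $\bm k_g$ taken from the target,
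\begin{equation}
\langle\cdots\rangle=\int\dd^2\bm k_g\,F(k_g)\,(\cdots),
\qquad
\mathcal S_x(r)=\langle e^{i\bm k_g\cdot\bm r}\rangle .
\end{equation}

Our all-angle result is
\begin{equation}
T(\delta)=\int_0^\infty\dd v\;v\;W(v\bm n-\bm q_T),
\label{ray}
\end{equation}
where $\bm n$ is the transverse unit vector at azimuth $\delta$. At LO in the eikonal CGC,
\begin{align}
xW_{\rm LO}(\bm u)&=\frac{\mathcal N\,Q^2}{1+\yb^2}\int_0^1\dd z\,z^3\,\mathcal W(z,\bm k=z\bm u),
\qquad \mathcal N=\frac{N_cS_\perp}{8\pi^4},
\label{WLO}\\
\mathcal W&=(1+\yb^2)(z^2+\zb^2)\langle\bm\Phi^2\rangle
+8\yb\,z^2\zb^2Q^2\langle\Phi_0^2\rangle
\nonumber\\
&\quad+4\sqrt{\yb}\,(1+\yb)\,z\zb(z-\zb)\,Q\,\langle\Phi_0\Phi_\parallel\rangle
-4\yb\,z\zb\,\langle\Phi_\parallel^2-\Phi_\perp^2\rangle .
\label{calW}
\end{align}
Here $\parallel$ and $\perp$ refer to the direction $\bm e$ of $\bm p_T^e$. With $\epsilon^2=z\zb Q^2$ and $D=k^2+\epsilon^2$, we have defined
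\begin{equation}
\psi_0=\frac1D,\qquad \bm\psi=\frac{\bm k}{D},\qquad
\Phi_a=\psi_a(\bm k)-\psi_a(\bm k-\bm k_g).
\end{equation}
No expansion in $\delta$, $Q_s/p$ or $Q_s/Q$ is made. The next two subsections derive these equations and connect them to resummation.

\subsection{Energy flow at finite $Q^2$}

The transverse light-front boost $\bm P_{hT}\to\bm P_{hT}-z_h\bm q_T$ preserves $P_A$ and every $z_h$. It makes the photon collinear with the target and gives both leptons the transverse momentum $\bm p_T^e/y$. Write the transverse momentum of a hadron in this frame as $z_h\bm u$, and let $\sigma_0\sum_qe_q^2\,W(\bm u)$ be the $z_h$-weighted cross section per unit $\dd^2\bm u$. In the lab,
\begin{equation}
\bm P_{hT}=z_h(\bm u+\bm q_T),
\end{equation}
so $\delta$ is the azimuth of $\bm v=\bm u+\bm q_T$. Using $\dd^2\bm u=v\,\dd v\,\dd\delta$ gives Eq.~\eqref{ray}. This step is purely kinematic and holds to all orders. Collinear fragmentation leaves $\bm u$ unchanged and conserves the total weight, so $W_{\rm LO}$ can be computed with partons.

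At LO the photon splits into a quark with $(z,\bm k)$ and an antiquark with $(\zb,-\bm k)$. We decompose the photon propagator into transverse and longitudinal polarizations. By current conservation, the longitudinal vector may be taken to be $QP_A^\mu/(P_A\cdot q)$. The light-front spinor matrix elements~\cite{LB} give the lepton and quark currents
\begin{align}
j_L&=\frac{2Q\sqrt{\yb}}{y}, &
j^i&=\frac Qy\left[(1+\yb)e^i+i\lambda y\,\varepsilon^{ij}e^j\right],
\nonumber\\
J_L&=2Q\sqrt{z\zb}, &
J^i&=\frac{(\zb-z)k^i+i\lambda'\varepsilon^{ij}k^j}{\sqrt{z\zb}},
\end{align}
where $\lambda,\lambda'=\pm1$ label helicities. The wave function is proportional to $(j_LJ_L-j^iJ^i)/D$. Put $K=k_\parallel+ik_\perp$. For $\lambda\lambda'=\pm1$, this expression equals $2QM_\pm/(y\sqrt{z\zb})$ or its complex conjugate, with
\begin{equation}
M_+=\frac{zK-\yb\zb K^*+2\sqrt{\yb}\,z\zb Q}{D},\qquad
M_-=\frac{\yb zK-\zb K^*+2\sqrt{\yb}\,z\zb Q}{D}.
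\end{equation}

Scattering multiplies the coordinate-space wave function by $V(\bm x_q)V^\dagger(\bm x_{\bar q})-1$, where $V$ is a Wilson line. Integrating over the antiquark momentum sets its position equal in the amplitude and its conjugate. For dipole sizes $\bm r$ and $\bm r'$, the color trace becomes~\cite{Mueller99,MXY}
\begin{equation}
1+\mathcal S_x(|\bm r-\bm r'|)-\mathcal S_x(r)-\mathcal S_x(r')
=\left\langle(1-e^{i\bm k_g\cdot\bm r})(1-e^{-i\bm k_g\cdot\bm r'})\right\rangle .
\end{equation}
The quark spectrum is therefore proportional to $\sum_\pm\langle|M_\pm(\bm k)-M_\pm(\bm k-\bm k_g)|^2\rangle$. Expanding the squares gives Eq.~\eqref{calW}. The known transverse structure function,
\begin{equation}
F_T=\mathcal NQ^2\sum_{\rm flavors}e_q^2\int\dd z\,\dd^2\bm k\,(z^2+\zb^2)\langle\bm\Phi^2\rangle ,
\end{equation}
fixes the common normalization. The weight supplies one factor of $z$ and the Jacobian $\dd^2\bm k=z^2\dd^2\bm u$ supplies two more, which proves Eq.~\eqref{WLO}.

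Each average is a single integral over $N$. Define $\mathcal D\psi=\psi(\bm k)-\langle\psi(\bm k-\bm k_g)\rangle$, an operation that multiplies the Fourier transform of $\psi$ by $N(r)$. Then $\langle\Phi_a\Phi_b\rangle=\psi_a\mathcal D\psi_b+\psi_b\mathcal D\psi_a-\mathcal D(\psi_a\psi_b)$. The required transforms follow from $\int r\,\dd r\,\epsilon^nK_n(\epsilon r)J_n(kr)=k^n/D$ and its derivative with respect to $\epsilon^2$. With $\varphi$ the angle between $\bm k$ and $\bm e$, we find
\begin{align}
\langle\bm\Phi^2\rangle&=\int r\,\dd r\,N\left[\frac{2k\epsilon K_1J_1}{D}-\left(K_0-\frac{\epsilon r}{2}K_1\right)J_0\right],
\nonumber\\
\langle\Phi_0^2\rangle&=\int r\,\dd r\,N\left[\frac{2K_0}{D}-\frac{rK_1}{2\epsilon}\right]J_0 ,
\nonumber\\
\langle\Phi_0\Phi_\parallel\rangle&=\cos\varphi\int r\,\dd r\,N\left[\frac{\epsilon K_1J_1+kK_0J_0}{D}-\frac r2K_0J_1\right],
\nonumber\\
\langle\Phi_\parallel^2-\Phi_\perp^2\rangle&=\cos2\varphi\int r\,\dd r\,N\,\epsilon K_1\left[\frac{2kJ_1}{D}-\frac r2J_2\right],
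\end{align}
where $K_n=K_n(\epsilon r)$ and $J_n=J_n(kr)$.

There are three checks. Averaging over $\varphi$ removes the second line of Eq.~\eqref{calW} and reproduces the correlator of Ref.~\cite{OPEC}. Integrating over $\delta$ gives the inclusive cross section, because the $\bm k$-integrated $\mathcal W$ is symmetric under $z\leftrightarrow\zb$. Finally, at lowest order in $k_g$ the four averages are, in the order listed,
\begin{equation}
\frac{\langle k_g^2\rangle}{D^4}\times
\left\{k^4+\epsilon^4,\quad 2k^2,\quad k(k^2-\epsilon^2)\cos\varphi,\quad -2k^2\epsilon^2\cos2\varphi\right\}.
\label{dilute}
\end{equation}
With $\hat x=\epsilon^2/D$, these reproduce collinear photon-gluon fusion, including the signs and coefficients of its $\cos\varphi$ and $\cos2\varphi$ terms~\cite{Mendez}.

\subsection{Resummation and the TEEC asymmetry}

For $u,Q_s\ll Q$, Eq.~\eqref{WLO} is dominated by $\zb\to0$, where $Q^2\dd z\to\dd\epsilon^2$. Its leading-power limit is
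\begin{equation}
xW_{\rm LP}(u)=\mathcal N\int_0^\infty\dd\epsilon^2\,\langle\bm\Phi^2\rangle_{\bm k=\bm u}
\equiv\int\frac{\dd^2\bm b}{(2\pi)^2}\,e^{-i\bm u\cdot\bm b}\,xf(b).
\end{equation}
The function $f(b)$ is the quark distribution that Ref.~\cite{KPZZ} uses at the initial scale $\mu_{b_*}$. In this region we take over the TMD factorization theorem of Ref.~\cite{LiMakrisVitev}, with the small-$x$ input of Ref.~\cite{KPZZ}:
\begin{equation}
W_{\rm res}(u)=\int\frac{\dd^2\bm b}{(2\pi)^2}\,e^{-i\bm u\cdot\bm b}\,w(b)f(b),
\qquad w=H\,e^{-S_{\rm pert}}J_q .
\end{equation}
Here $H$ is the hard function, $S_{\rm pert}$ is the Sudakov exponent of the quark distribution, and $J_q$ is the evolved TEEC jet function. The factor $w$ is positive and independent of the target.

The two descriptions can be joined by the standard additive prescription~\cite{CSS},
\begin{equation}
W=W_{\rm LO}+\chi(u/Q)\,(W_{\rm res}-W_{\rm LP}),
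\label{match}
\end{equation}
where $\chi=1$ for $u\ll Q$ and $\chi=0$ for $u\gtrsim Q$. Inserting this in Eq.~\eqref{ray} retains both the resummation of Ref.~\cite{KPZZ} and all LO power corrections.

The geometry can be treated exactly for any isotropic part of $W$. Substituting $v=t+p\cos\delta$ gives $u^2=t^2+p^2\sin^2\delta$. The term proportional to $t$ integrates to $\int_p^\infty u\,\dd u\,W=T(\pi/2)$, so
\begin{equation}
T(\delta)=T(\pi/2)+p\cos\delta\int_{-p\cos\delta}^\infty\dd t\;W\!\left(\sqrt{t^2+p^2\sin^2\delta}\right).
\end{equation}
In the asymmetry $\mathcal A(\delta)=T(\delta)-T(\pi-\delta)$, the two rays join into a full line. The integral of $W_{\rm res}$ along a line is a one-dimensional Fourier transform, and hence
\begin{equation}
\mathcal A_{\rm res}=p\,(1-2\tau)\int_0^\infty\frac{\dd b}{\pi}\,
\cos\!\left(2bp\sqrt{\tau(1-\tau)}\right)w(b)f(b).
\label{asym}
\end{equation}
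For $\tau\ll1$, the right-hand side becomes the formula of Ref.~\cite{KPZZ} for $T$. That formula requires $u\ll p$ as well as $u\ll Q$, whereas Eq.~\eqref{asym} involves no expansion in $u/p$. The distinction matters at small $x$, where the inelasticity is typically large and $p=\sqrt{\yb}\,Q$ lies well below $Q$.

\subsection{Quark distribution}

The quark distribution is given in Ref.~\cite{KPZZ} as a threefold integral, which can be written as
\begin{equation}
xf(b)=\mathcal N\int\dd^2\bm r\int_0^\infty\dd\epsilon^2\;
\nabla K_0(\epsilon r)\cdot\nabla K_0(\epsilon|\bm r+\bm b|)\,
\big[N(r)+N(|\bm r+\bm b|)-N(b)\big].
\label{f3}
\end{equation}
We now show that, for $b>0$,
\begin{equation}
xf(b)=\frac{2N_cS_\perp}{\pi^3b^2}\int_0^\infty\dd r\,N'(r)\,L\!\left(\frac{b^2}{r^2}\right),
\label{f1}
\end{equation}
where the kernel is strictly positive and equals
\begin{equation}
L(\rho)=\frac{\Theta(\rho)-1+\frac12\min(\rho,1)}{4-\rho},
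\qquad
\Theta(\rho)=\frac{1}{\sqrt{\rho(4-\rho)}}\times
\begin{cases}
4\arcsin(\sqrt\rho/2), & \rho\le1,\\
2\arccos(\sqrt\rho/2), & \rho\ge1 .
\end{cases}
\label{L}
\end{equation}
The second branch is continued analytically through $\rho=4$, where $L$ is regular.

After the $\epsilon$ integration, the weight in Eq.~\eqref{f3} is $O(1/r)$ and $O(1/|\bm r+\bm b|)$ at its two singular points and $O(r^{-4})$ at infinity. The three terms may therefore be treated separately. The first two are equal under $\bm r\to-\bm b-\bm r$. Thus $xf=2\pi\mathcal N\int r\,\dd r\,m(r)[2N(r)-N(b)]$, where $m$ is the angular average of the weight.

Let $r_<=\min(r,b)$ and $r_>=\max(r,b)$. By Graf's addition theorem~\cite{DLMF}, the angular average of $K_0(\epsilon|\bm r+\bm b|)$ is $I_0(\epsilon r_<)K_0(\epsilon r_>)$. Taking the radial derivative gives
\begin{equation}
m(r)=2\int_0^\infty\dd\epsilon\,\epsilon^3K_1(\epsilon r)\times
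\begin{cases}
K_1(\epsilon r)I_0(\epsilon b), & r>b,\\
-I_1(\epsilon r)K_0(\epsilon b), & r<b .
\end{cases}
\label{m}
\end{equation}
Now define
\begin{equation}
L=\frac{br^2}{2}\int_0^\infty\dd\epsilon\,\epsilon^2K_1(\epsilon r)\,I_1(\epsilon r_<)K_1(\epsilon r_>).
\label{Lbessel}
\end{equation}
This function is positive and continuous, and depends only on $\rho=b^2/r^2$. It behaves as $\rho/6$ for $\rho\to0$ and as $1/(2\rho)$ for $\rho\to\infty$. The identities $(aI_1(a))'=aI_0(a)$ and $(aK_1(a))'=-aK_0(a)$ give $\partial_bL=br^2m/4$, and therefore
\begin{equation}
r\,m(r)=-\frac{4}{b^2}\,\partial_rL .
\end{equation}
Since $L$ vanishes at both ends, the $N(b)$ term integrates to zero. Integrating the remaining term by parts proves Eq.~\eqref{f1}.

To evaluate $L$, we write $I_1(\epsilon r_<)K_1(\epsilon r_>)$ as the angular average of $\cos\theta\,K_0(\epsilon R)$, with $R^2=r^2+b^2-2rb\cos\theta$. We then use
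\begin{equation}
\int_0^\infty\!\dd\epsilon\,\epsilon^2K_1(\epsilon r)K_0(\epsilon R)=\int_0^1\!\frac{r(1-t)\,\dd t}{[(1-t)r^2+tR^2]^2},
\qquad
\int_0^{2\pi}\!\frac{\dd\theta}{2\pi}\frac{\cos\theta}{(\alpha-\beta\cos\theta)^2}=\frac{\beta}{(\alpha^2-\beta^2)^{3/2}} .
\end{equation}
The result is
\begin{equation}
L(\rho)=\rho\int_0^1\dd t\,\frac{t(1-t)}{\Delta^{3/2}},
\qquad \Delta=(1+t\rho)^2-4t^2\rho .
\label{Lt}
\end{equation}
Direct differentiation verifies that
\begin{equation}
(4-\rho)\,\frac{\rho\,t(1-t)}{\Delta^{3/2}}
=\frac1{\sqrt\Delta}-\frac{\dd}{\dd t}\,\frac{\rho-3+(\rho^2-3\rho+4)t}{4\sqrt\Delta}.
\end{equation}
With $\sqrt\Delta=|1-\rho|$ at $t=1$ and the elementary integral $\int_0^1\dd t/\sqrt\Delta=\Theta(\rho)$, this gives Eq.~\eqref{L}.

Equation~\eqref{f1} shows that $f(b)>0$ for every increasing dipole amplitude. If $\int\dd r\,r^2|N'|$ is finite, it also gives $xf\to N_cS_\perp\int\dd r\,r^2N'/(\pi^3b^4)$ at large $b$, the same power law as found in Ref.~\cite{tail}.

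We will need the Mellin transform $\hat L(\gamma)=\int_0^\infty\dd\rho\,\rho^{-\gamma-1}L(\rho)$, defined for $|{\rm Re}\,\gamma|<1$. In Eq.~\eqref{Lt}, set $\zeta=t\rho$ and expand in $4t\zeta/(1+\zeta)^2$. The $t$ and $\zeta$ integrals are then Beta functions, and
\begin{equation}
\hat L(\gamma)=\frac12\sum_{j=0}^\infty\frac{\Gamma(j+1-\gamma)\,\Gamma(j+1+\gamma)}{j!\,(j+1)!\,(j+2+\gamma)} .
\end{equation}
At $\gamma=0$ the series telescopes. At $\gamma=1/2$ it equals $\frac23\int_0^1\dd k\,(4k^4-k)\,{\bf K}(k)$, where ${\bf K}$ is the complete elliptic integral. The standard moments $\int_0^1k{\bf K}\,\dd k=1$ and $\int_0^1k^4{\bf K}\,\dd k=(18G+13)/64$, with $G$ Catalan's constant, give
\begin{equation}
\hat L(0)=\frac12,\qquad \hat L(1/2)=\frac{6G-1}{8}\approx0.562 .
\label{values}
\end{equation}

\subsection{Inversion for the dipole amplitude}

At leading power the TEEC is the cosine transform of $wf$. Since $w>0$, it determines $f$ once $w$ is given. It remains to recover $N$ from $f$. With lengths in any fixed unit, define
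\begin{equation}
g(\xi)=\frac{\pi^3}{N_c}\,b^2xf(b)\Big|_{b^2=e^\xi},
\qquad
n(\xi)=S_\perp\frac{\dd N}{\dd\ln r^2}\Big|_{r^2=e^\xi},
\qquad
\mathcal L(\xi)=2L(e^\xi).
\end{equation}
Equation~\eqref{f1} is then the convolution $g=\mathcal L*n$. By Eq.~\eqref{values}, $\mathcal L$ is a probability density. For every square-integrable $n$, we claim that
\begin{equation}
n(\xi)=\int\frac{\dd\nu}{2\pi}\,\frac{e^{i\nu\xi}}{2\hat L(i\nu)}\int\dd\xi'\,e^{-i\nu\xi'}g(\xi'),
\label{inverse}
\end{equation}
and that, in the $L^2(\dd\xi)$ norm,
\begin{equation}
\tfrac13\,\|g-g''\|\le\|n\|\le3\,\|g-g''\| .
\label{stable}
\end{equation}
By linearity, Eq.~\eqref{stable} also bounds the error in $n$ caused by an error in $g$. Integrating $n$ gives $S_\perp N(r)$. If $N(\infty)=1$, the area is fixed separately by $S_\perp=\int\dd\xi\,g$.

The Fourier transform of $\mathcal L$ is $2\hat L(i\nu)$. By Plancherel's theorem, both claims follow from
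\begin{equation}
\tfrac13\le(1+\nu^2)\,|2\hat L(i\nu)|\le3\qquad\text{for all real }\nu .
\label{symbol}
\end{equation}
To prove this, we show that $\mathcal L$ is convex on each side of $\xi=0$ and apply P\'olya's argument for convex functions~\cite{Polya}.

For $\xi<0$, we expand $I_1$ in Eq.~\eqref{Lbessel} and use
\begin{equation}
\int_0^\infty\dd\epsilon\,\epsilon^{2j+1}K_1^2(\epsilon)=\frac{2^{2j-1}(j+1)!\,(j!)^2\,(j-1)!}{(2j+1)!} .
\end{equation}
This gives a sum of exponentials with positive coefficients,
\begin{equation}
\mathcal L(\xi)=\sum_{j=1}^\infty\frac{j!\,(j+1)!}{(2j+1)!}\,e^{j\xi}.
\end{equation}
It is convex. Each term has a positive cosine transform, so keeping only $j=1$ yields
\begin{equation}
\int_{-\infty}^0\dd\xi\,\mathcal L\cos\nu\xi\ge\frac{1}{3(1+\nu^2)} .
\label{left}
\end{equation}

For $\xi>0$, we insert $I_1(\epsilon)K_1(\epsilon)=\int_0^\infty\dd\theta\,e^{-2\theta}J_0(2\epsilon\sinh\theta)$~\cite{DLMF} in Eq.~\eqref{Lbessel}. Using $\int_0^\infty\dd\epsilon\,\epsilon^2K_1(\alpha\epsilon)J_0(\beta\epsilon)=2\alpha/(\alpha^2+\beta^2)^2$ and setting $4\sinh^2\theta=\rho\zeta$, we obtain
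\begin{equation}
L(\rho)=\int_0^\infty\frac{\rho\,e^{-2\theta}\,\dd\theta}{(\rho+4\sinh^2\theta)^2}
=\int_0^\infty\frac{\omega(\rho\zeta)\,\dd\zeta}{(1+\zeta)^2},
\qquad
\omega(a)=\frac14\left[\frac{a+2}{\sqrt{a(a+4)}}-1\right].
\end{equation}
The function $-a\omega'(a)=a^{-1/2}(a+4)^{-3/2}$ is positive and decreasing. Hence $\omega(e^\xi\zeta)$ is convex in $\xi$, and so is $\mathcal L$. Two integrations by parts give
\begin{equation}
\int_0^\infty\dd\xi\,\mathcal L\cos\nu\xi=\frac1{\nu^2}\int_0^\infty\dd\xi\,\mathcal L''\,(1-\cos\nu\xi)\ge0 .
\end{equation}
Adding Eq.~\eqref{left} bounds the real part of $2\hat L(i\nu)$ from below, which proves the lower bound in Eq.~\eqref{symbol}.

For the upper bound, note that $\mathcal L'=b^2r^2m/4$. By Eq.~\eqref{m} and the Wronskian $I_0K_1+I_1K_0=1/\epsilon$, this derivative drops at $\xi=0$ by $\frac12\int_0^\infty\dd\epsilon\,\epsilon^2K_1(\epsilon)=1$. It vanishes at $\xi=\pm\infty$. Therefore $\mathcal L''$ is the sum of $-\delta(\xi)$ and a non-negative function of unit integral. The measure $\mathcal L-\mathcal L''$ has total variation at most $3$, which bounds its Fourier transform and completes the proof.

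Recovering $n$ from $g$ thus costs two derivatives. Inclusive data behave very differently. For $N=r^{2\gamma}$, the LO dipole formula for $F_L$ produces the multiplier $\Gamma^4(1+\gamma)\Gamma^2(2-\gamma)/[\Gamma(2+2\gamma)\Gamma(4-2\gamma)]$. Up to powers, this falls like $e^{-\pi|\nu|}$ at $\gamma=i\nu$. Fine structure in the dipole amplitude is exponentially damped in $F_L$, but only by a power in the quark distribution.

The estimate~\eqref{stable} concerns the step from $f$ to $N$. In a measurement, the finite value of $p$ limits access to $b\lesssim1/p$, and division by $w$ amplifies errors at large $b$.

\section{Phenomenology}
\label{sec:pheno}

We now apply these results to $ep$ and $eA$ collisions at the EIC. All numbers in this section are evaluations of closed formulas. Following Ref.~\cite{KPZZ}, a nucleus is modeled by
\begin{equation}
Q_{s,A}^2=\kappa\,Q_s^2,\qquad S_{\perp,A}=\frac{A}{\kappa}S_\perp,\qquad \kappa=cA^{1/3}>1,
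\label{nucleus}
\end{equation}
with $0.5<c<1$. When BK evolution is used, the rescaling is applied to the initial condition.

\subsection{First power correction}

Suppose that $\int\dd^2\bm k_g\,|F|(1+k_g^2)<\infty$. As $Q\to\infty$ at fixed $y$ and fixed dipole amplitude, the peak of the LO asymmetry satisfies
\begin{equation}
x\mathcal A(0)=\frac{N_cS_\perp p}{\pi^4}\left[\frac{6G-1}{8}\int_0^\infty\frac{\dd r}{r}N'(r)
-\frac{3\pi^2}{256}\left(7-\frac{6\yb}{1+\yb^2}\right)\frac{\langle k_g^2\rangle}{Q}
+o\!\left(\frac1Q\right)\right].
\label{NLP}
\end{equation}
The first term is the leading-power value $p\int_0^\infty\dd b\,xf/\pi$, evaluated with Eqs.~\eqref{f1} and~\eqref{values}.

To derive the second term, let $\bm k=k\,\bm q_T/p$ with $k$ running over the real line, and define
\begin{equation}
h_1=\int\dd k\,\langle\bm\Phi^2\rangle,\qquad
h_2=\int\dd k\,\langle8\epsilon^2\Phi_0^2-4\Phi_\parallel^2+4\Phi_\perp^2\rangle,\qquad
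h_3=\int\dd k\,k\,\langle\Phi_0\Phi_\parallel\rangle .
\end{equation}
These are functions of $\epsilon$. Equations~\eqref{ray}--\eqref{calW} give exactly
\begin{equation}
\frac{x\mathcal A(0)}{\mathcal Np}=Q^2\int_0^1\dd z\,z^2
\left[(z^2+\zb^2)h_1+\frac{\yb z\zb\,h_2+4(1+\yb)\zb(z-\zb)\,h_3}{1+\yb^2}\right].
\label{A0}
\end{equation}
The leading-power counterpart is
\begin{equation}
\int_0^\infty\dd\epsilon^2\,h_1=Q^2\int_0^1\dd z\,h_1(\sqrt{\zb}\,Q)+\int_{Q^2}^\infty\dd\epsilon^2\,h_1 .
\label{A0LP}
\end{equation}

We first bound the $h_i$. Write $\Phi_a=\int_0^1\dd t\,\bm k_g\cdot\nabla\psi_a(\bm k-t\bm k_g)$. The gradients of $\bm\psi$, $\epsilon\psi_0$ and $\epsilon\partial_\epsilon\bm\psi$ are all $O(1/D)$. The Cauchy-Schwarz inequality then bounds $|h_1|$, $|\epsilon h_1'|$ and $|h_2|$ by a constant times $\epsilon^{-3}$, for all $\epsilon$. For $h_3$, the same representation gives $O(k_g^2/\epsilon^3)$ when $k_g\le\epsilon$. When $k_g>\epsilon$, bounding the two terms of each $\Phi_a$ separately gives $O(k_g/\epsilon^2)$, which is again $O(k_g^2/\epsilon^3)$.

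These bounds allow the limit $\epsilon\to\infty$ to be taken inside the $\bm k_g$ integral, where Eq.~\eqref{dilute} applies. The integral $\int\dd k\,k^{2j}/(1+k^2)^4$ over the real line equals $5\pi/16$, $\pi/16$ and $\pi/16$ for $j=0,1,2$. Hence
\begin{equation}
\epsilon^3\,(h_1,h_2,h_3)\to\langle k_g^2\rangle\left(\frac{3\pi}{8},\frac{3\pi}{2},0\right).
\end{equation}
Now subtract Eq.~\eqref{A0LP} from Eq.~\eqref{A0} and multiply by $Q$. By the bounds above, the $z$ integrand is $O(\zb^{-1/2})$ uniformly in $Q$. Dominated convergence gives the limit
\begin{equation}
\langle k_g^2\rangle\left\{\frac{3\pi}{8}\left[\int_0^1\dd z\,\frac{\sqrt z\,(z^2+\zb^2)-1}{\zb^{3/2}}-2\right]
+\frac{3\pi}{2}\,\frac{\yb}{1+\yb^2}\int_0^1\dd z\,\frac{z^{3/2}}{\zb^{1/2}}\right\}.
\end{equation}
The square bracket equals $B(\frac72,-\frac12)+B(\frac32,\frac32)=-7\pi/4$, and the last integral equals $3\pi/8$. This proves Eq.~\eqref{NLP}.

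In the Golec-Biernat--W\"usthoff (GBW) model~\cite{GBW}, $N=1-e^{-r^2Q_s^2/4}$. Then $\langle k_g^2\rangle=Q_s^2$ and $\int\dd r\,N'/r=\sqrt\pi\,Q_s/2$, so
\begin{equation}
\frac{\mathcal A(0)}{\mathcal A_{\rm LP}(0)}=1-C(y)\frac{Q_s}{Q}+o\!\left(\frac{Q_s}{Q}\right),
\qquad
C(y)=\frac{3\pi^{3/2}}{16(6G-1)}\left(7-\frac{6\yb}{1+\yb^2}\right).
\label{GBWcorr}
\end{equation}
Table~\ref{tab} gives this correction at the kinematic points of Ref.~\cite{KPZZ}.

\begin{table}[h]
\begin{ruledtabular}
\begin{tabular}{cccccc}
$p_T^e$ [GeV] & $Q$ [GeV] & $Q_s$ [GeV] & $C(y)$ & $CQ_s/Q$ (proton) & $CQ_{s,A}/Q$ (gold)\\
\hline
2 & 6.16 & 0.75 & 1.48 & 0.18 & 0.31--0.44\\
4 & 8.71 & 0.67 & 1.34 & 0.10 & 0.18--0.25\\
6 & 10.66 & 0.62 & 1.22 & 0.07 & 0.12--0.17\\
\end{tabular}
\end{ruledtabular}
\caption{The linear term of Eq.~\eqref{GBWcorr} for $\sqrt s=140$ GeV, $y_e=-2$ and $Q_s^2=(3\times10^{-4}/x)^{0.29}$ GeV$^2$. The range for gold corresponds to $0.5<c<1$.}
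\label{tab}
\end{table}

The correction grows like $A^{1/6}$, so it does not cancel in the nuclear ratio. At $p_T^e=2$ GeV it lowers the gold-to-proton ratio of the LO peak by roughly $13\%$--$25\%$ to first order. This is comparable to the whole nuclear effect reported in Ref.~\cite{KPZZ}.

These figures give only the first term at fixed order, and they are specific to the weight~\eqref{weight}. The TEEC itself is $T(0)=\mathcal A(0)+T(\pi)$, where $T(\pi)$ also contributes beyond leading power. For quantitative work one should use the unexpanded Eqs.~\eqref{ray} and~\eqref{match}. They also apply to McLerran-Venugopalan (MV) amplitudes, for which $\langle k_g^2\rangle$ diverges and Eq.~\eqref{NLP} does not apply.

\subsection{Nuclear modification}

Let $R_A=T_A/(A\,T_p)$ be computed from the resummed leading-power formula of Ref.~\cite{KPZZ}. We make two assumptions.

(i) The initial conditions satisfy $\mathcal S_A=\mathcal S_p^\kappa$, with $0\le\mathcal S_p\le1$ and no model assumed for $\mathcal S_p$. Both are evolved over the same rapidity interval, possibly zero, by the BK equation with a non-negative kernel.

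(ii) The factor $w$ is bounded and positive, and $w(b)/b$ is non-increasing.

We show that these imply
\begin{equation}
\frac{1}{cA^{1/3}}\le R_A(\tau\to0)<1 .
\label{RA}
\end{equation}

Inserting Eq.~\eqref{f1} in $T(0)=p\int_0^\infty\dd b\,wf/\pi$ and setting $b=\beta r$ gives
\begin{equation}
xT(0)=\frac{2N_cS_\perp p}{\pi^4}\int_0^\infty\dd r\,N'(r)\Lambda(r),
\qquad
\Lambda(r)=\int_0^\infty\frac{\dd\beta}{\beta}\,L(\beta^2)\,\frac{w(\beta r)}{\beta r}.
\end{equation}
Because $L>0$, assumption (ii) makes $\Lambda$ strictly decreasing and $O(1/r)$. We can therefore integrate by parts without boundary terms. With Eq.~\eqref{nucleus},
\begin{equation}
R_A(\tau\to0)=\frac{\int N_A(r)\,\dd\mu(r)}{\kappa\int N_p(r)\,\dd\mu(r)},
\qquad \dd\mu=-\dd\Lambda>0 .
\label{avg}
\end{equation}
The peak thus weights the dipole amplitude positively, although the integrand of Eq.~\eqref{f3} has no definite sign.

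For a non-negative kernel, the solution of the BK equation is an expectation over the dipole cascade~\cite{Mueller94,Kovchegov}. Explicitly, $\mathcal S_x(r)={\rm E}\big[\prod_i\mathcal S_{x_0}(r_i)\big]$, where the distribution of the final dipole sizes $r_i$ does not depend on the target. Let $X\in[0,1]$ be this product for the proton. By (i), $N_p={\rm E}[1-X]$ and $N_A={\rm E}[1-X^\kappa]$. The elementary inequalities
\begin{equation}
1-X\le1-X^\kappa\le\kappa(1-X)
\end{equation}
give $N_p\le N_A\le\kappa N_p$. The upper inequality is strict wherever $N_p>0$. Equation~\eqref{RA} now follows from Eq.~\eqref{avg}.

Both models of Ref.~\cite{KPZZ} satisfy (i). Rescaling $Q_s^2$ by $\kappa$ raises the GBW or MV scattering matrix to the power $\kappa$. The running-coupling kernel of Ref.~\cite{Balitsky07} is non-negative because it is a perfect square,
\begin{equation}
\mathcal K=\frac{N_c\alpha_s(r^2)}{2\pi^2}
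\left|\sqrt{\frac{\alpha_1}{\alpha_2}}\,\frac{\bm r_1}{r_1^2}+\sqrt{\frac{\alpha_2}{\alpha_1}}\,\frac{\bm r_2}{r_2^2}\right|^2,
\qquad \bm r=\bm r_1+\bm r_2,\quad \alpha_i=\alpha_s(r_i^2).
\end{equation}

Assumption (ii) requires $\dd\ln w/\dd\ln b\le1$. The non-perturbative exponents of Ref.~\cite{KPZZ} increase with $b$, so they only lower this derivative. We adopt the usual convention that perturbative evolution is switched off for $\mu_{b_*}>Q$. At next-to-leading logarithmic accuracy, the two perturbative exponents then contribute at most
\begin{equation}
\frac{2C_F\alpha_s(\mu_{b_*})}{\pi}\,\max\left(0,\;\frac32-\ln\frac{Q^2}{\mu_{b_*}^2}\right).
\end{equation}
This is below one whenever $\alpha_s(e^{-3/4}Q)<\pi/4$, which holds for all the points in Table~\ref{tab}.

The bound also survives finite angular resolution. Averaging the leading-power TEEC with a Gaussian in $p\delta$, centered at zero and of any width, multiplies $w$ by a Gaussian in $b$ and preserves (ii).

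\section{Conclusions}
\label{sec:con}

We have derived the lepton-hadron TEEC with light-cone weights at all azimuthal angles and to all orders in $Q_s/Q$, at LO in the CGC. Its asymmetry obeys a resummed cosine formula with exact angular kinematics. The first power correction to the peak of the asymmetry is linear in $Q_s/Q$, and at EIC kinematics it is too large to neglect in nuclear ratios.

At leading power, the quark distribution is a convolution of $\dd N/\dd\ln r^2$ with an elementary positive kernel. This yields an explicit inverse with a two-sided stability bound, so the sensitivity to the dipole amplitude observed in Ref.~\cite{KPZZ} becomes a reconstruction formula. Positivity also proves nuclear suppression at the peak for Glauber-type initial conditions under BK evolution.

We have not computed next-to-leading-order corrections, or the power corrections for the weight $E_{T,h}/\sum_iE_{T,i}$. Since Eq.~\eqref{ray} holds to all orders, the former requires extending the calculation of Ref.~\cite{Pan} to the two interference terms.

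\end{document}
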